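\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}

\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Log minimal models of effective pairs]{A short proof of Birkar's theorem on log minimal models of effective pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30}

\begin{document}

\begin{abstract}
We give a short proof of Birkar's theorem that effective lc pairs of dimension $d$ have log minimal
models, provided the log minimal model program with scaling holds in dimension $d-1$. Given
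$K_X+B\equiv M\ge 0$, we consider certain nef models of the divisors $K_X+B+tM$ and pick one whose
negative part has the fewest components. A single run of the program then leads from it to a log
minimal model.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero. Section 2 contains the terminology
and the standard results on the log minimal model program (LMMP) that we use. Boundaries have real
coefficients throughout.

The minimal model conjecture asks for a log minimal model or a Mori fibre space of a given lc pair
$(X/Z,B)$. Birkar \cite[Theorems 1.2 and 1.3]{B10} showed that the problem can be attacked by induction on
dimension when the pair is effective, that is, when $K_X+B\equiv M/Z$ for some $M\ge 0$.

\begin{thm}\label{t-lmmp}
If the LMMP holds for $\Q$-factorial dlt pairs of dimension $d-1$, then every effective lc pair of
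dimension $d$ has a log minimal model.
\end{thm}

The stronger form of his result needs termination only for programs with scaling
(Definition \ref{d-scaling}).

\begin{thm}\label{t-scaling}
If the LMMP with scaling holds for $\Q$-factorial dlt pairs of dimension $d-1$, then every effective lc
pair of dimension $d$ has a log minimal model.
\end{thm}

The purpose of this paper is to give a simpler proof of both theorems.

The basic device goes back to Shokurov's reduction to pl flips \cite{S92,S03}, and is used in \cite{B10}
and in Birkar--Cascini--Hacon--M$^{\rm c}$Kernan \cite[\S5]{BCHM}. One enlarges the boundary along $M$ and then
shrinks it again, in such a way that special termination applies. This gives a nef model. The difficulty is
that divisors which ought to survive may have been contracted on the way. In \cite{B10} this is overcome by
induction on the number $\theta$ of components of $M$ outside $\rddown{B}$, with a limiting argument inside
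the inductive step: one takes log minimal models for an infinite sequence of boundaries, runs an LMMP on
each of them, and compares the outcomes along a subsequence. Birkar's later proof \cite{B12} avoids the
limit. It keeps the induction on $\theta$, extends it to weak Zariski decompositions, and uses a new kind
of LMMP; as it assumes the full LMMP in dimension $d-1$, it gives Theorem \ref{t-lmmp} but not
Theorem \ref{t-scaling}. Another route to Theorem \ref{t-lmmp} is through the ascending chain condition for
lc thresholds \cite{B07,HMX}. The papers \cite{B11,HL,LT} weaken the hypotheses, building on the arguments
of \cite{B10,B12}. Recent preprints establish existence of minimal models and termination with ample
scaling with no inductive hypothesis; see OpenAI \cite{OAI}, Hacon--Wang \cite{HW} and Hu--Huang \cite{HH}.
These results lie much deeper, and we do not use them.

Our argument is as follows. We keep $X$, $B$ and $M$ fixed and look at the divisors $K_X+B+tM$ for all
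$t\ge 0$, whether or not they are lc. A suitable nef model of such a divisor has a negative part $N\ge 0$ on
$X$. Such a model is easy to find when $t$ is large. We choose $t$ and the model so that $N$ has as few
components as possible, and we lower $t$ to $0$ by one LMMP with scaling. Along the way $N$ varies
continuously and acquires no new component. By minimality it cannot lose a component either. So its
coefficients are still positive at $t=0$, and this is exactly the discrepancy condition in the definition
of a log minimal model. Neither the induction on $\theta$ nor the limiting argument is needed, and only
ordinary pairs and the ordinary LMMP with scaling appear.

This argument, which is the proof of Proposition \ref{p-main}, is the new part of the paper. The
statement of the proposition is that of \cite[Proposition 3.4]{B10}, so it also serves for the applications
given there. The four lemmas around it are known. We include their proofs, with credits, so that nothing
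has to be quoted from \cite{B10}. Like that paper, we rely on Hacon--M$^{\rm c}$Kernan for the existence of pl flips.

\section{Basics}

In a \emph{pair} $(X/Z,B)$, the morphism $X\to Z$ is projective, both varieties are normal and
quasi-projective, $B$ is an $\R$-divisor with coefficients in $[0,1]$, and $K_X+B$ is $\R$-Cartier. The terms
lc, klt and dlt are as in \cite{KM}. The pair is \emph{effective} if $K_X+B\equiv M/Z$ for an $\R$-Cartier
$\R$-divisor $M\ge 0$.

We identify a prime divisor $D$ with its birational transforms, and say that $D$ is \emph{on} a birational
model $Y$ if it is not exceptional over $Y$. We write $\mu_D$ for the coefficient along $D$ and $a(D,X,B)$ for
the log discrepancy. Thus $a(D,X,B)=1-\mu_DB$ if $D$ is on $X$. A \emph{crepant model} of $(X/Z,B)$ is a pair
$(X'/Z,B')$ with a birational morphism $f\colon X'\to X/Z$ such that $K_{X'}+B'=f^*(K_X+B)$. A log flip of a
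$\Q$-factorial dlt pair $(X/Z,B)$ is a \emph{pl flip} if some component of $\rddown{B}$ is negative on its
extremal ray.

\begin{defn}[{\cite[Definition 2.4]{B10}}]\label{d-model}
Let $(X/Z,B)$ be lc and let $X\bir Y/Z$ be a birational map. Let $B_Y$ be the birational transform of $B$
plus the sum of the prime divisors on $Y$ which are exceptional over $X$. Then $(Y/Z,B_Y)$ is a
\emph{log minimal model} of $(X/Z,B)$ if it is a $\Q$-factorial dlt pair, $K_Y+B_Y$ is nef$/Z$, and
$$
a(D,X,B)<a(D,Y,B_Y)
$$
for every prime divisor $D$ which is on $X$ but not on $Y$.
\end{defn}

The following are the results we quote.

\medskip
(A) \emph{Negativity} \cite[Lemma 3.39]{KM}. Let $f\colon W\to Y$ be a projective birational morphism of
normal varieties and $E$ an $\R$-Cartier divisor on $W$. If $-E$ is nef$/Y$ and $f_*E\ge 0$, then $E\ge 0$.
In particular, if $f$ is a morphism over $Z$, $Y$ is $\Q$-factorial and $E\equiv 0/Z$, then $E=f^*f_*E$ and
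so $f_*E\equiv 0/Z$.

\medskip
(B) \emph{Extremal rays} \cite{Ka}, \cite[Theorem 1.1]{F11}. If $(X/Z,B)$ is lc, then each
$(K_X+B)$-negative extremal ray$/Z$ can be contracted, and it is generated by a curve $\Sigma$ with
$(K_X+B)\cdot\Sigma\ge -2\dim X$.

\medskip
(C) \emph{Steps of the LMMP} \cite[3.36--3.44]{KM}. Divisorial contractions and log flips take
$\Q$-factorial dlt pairs to $\Q$-factorial dlt pairs, and they do not decrease any log discrepancy. If $p,q$
form a common resolution of a log flip $X\bir X^+$ with flipping locus $L\subset X$, then
$$
p^*(K_X+B)-q^*(K_{X^+}+B^+)
$$
is effective and its support is $p^{-1}(L)$.

\medskip
(D) \emph{Adjunction} \cite[\S3]{S92}, \cite{F07}, \cite[\S\S4.1--4.2]{Ko}. Let $(X/Z,B)$ be $\Q$-factorial
dlt. Its lc centres are the irreducible components of intersections of components of $\rddown{B}$. Each lc
centre $V$ is normal, and $(K_X+B)|_V=K_V+B_V$ for a dlt pair $(V/Z,B_V)$. This formula is compatible with
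pullback to a log resolution which is an isomorphism over the generic point of $V$. The support of
$\rddown{B_V}$ is the union of the lc centres strictly contained in $V$, and $(V,B_V)$ is klt outside it. The
coefficients of $B_V$ lie in a set which satisfies the descending chain condition and depends only on the
coefficients of $B$. If $C\ge 0$ and $(X/Z,B+C)$ is lc, then $V\not\subset\Supp C$ and $(V/Z,B_V+C|_V)$ is lc.

\medskip
(E) \emph{Klt pairs} \cite[Proposition 2.36]{KM}. Only finitely many prime divisors over a klt pair have
log discrepancy less than $1$.

\medskip
(F) \emph{Pl flips} \cite{HM07}. The LMMP with scaling for $\Q$-factorial dlt pairs of dimension $d-1$
implies that pl flips exist in dimension $d$. (By \cite{HM10} and \cite[Corollary 1.4.1]{BCHM} they exist
without this assumption.)

\section{Proofs}

We begin by recalling how the LMMP with scaling is run. The first lemma is \cite[Lemma 3.1]{B10}. The proof
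uses an idea of Shokurov \cite{S09}, as presented in \cite[\S3]{B11}.

\begin{lem}\label{l-ray}
Let $(X/Z,B)$ be $\Q$-factorial dlt and let $C\ge 0$. Suppose that $\lambda>0$ is the least number $s\ge0$
for which $K_X+B+sC$ is nef$/Z$, and that $(X/Z,B+\lambda C)$ is lc. Then some $(K_X+B)$-negative extremal
ray $R/Z$ satisfies $(K_X+B+\lambda C)\cdot R=0$.
\end{lem}

\begin{proof}
Put $d=\dim X$ and $\Delta=B+\lambda C$. The lc boundaries supported in $\Supp\Delta$ form a rational
polytope, as one sees on a log resolution. So $K_X+\Delta=\sum r_j(K_X+\Delta_j)$ for finitely many $r_j>0$
and rational lc boundaries $\Delta_j$. Fix an integer $m>0$ such that all the $m(K_X+\Delta_j)$ are Cartier.

For $0<\epsilon<1$ the divisor $\epsilon(K_X+B)+(1-\epsilon)(K_X+\Delta)$ is not nef$/Z$, so it is negative on
an extremal ray $R$, which must be $(K_X+B)$-negative. Let $\Sigma$ be a curve generating $R$ of least degree
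with respect to an ample divisor. By (B), $(K_X+\Theta)\cdot\Sigma\ge -2d$ for every lc boundary $\Theta$ on $X$.
Hence
$$
0\le (K_X+\Delta)\cdot\Sigma<\frac{2d\epsilon}{1-\epsilon},
$$
and $(K_X+\Delta)\cdot\Sigma$ has the form $\sum r_jn_j/m$ with integers $n_j\ge -2dm$. Only finitely many
numbers of this form are less than $1$. So $(K_X+\Delta)\cdot\Sigma=0$ if $\epsilon$ is small.
\end{proof}

\begin{defn}[LMMP with scaling]\label{d-scaling}
Let $(X/Z,B)$ be $\Q$-factorial dlt. Let $C\ge 0$ and $\lambda_0\ge 0$ be such that $K_X+B+\lambda_0C$ is lc
and nef$/Z$. An \emph{LMMP$/Z$ on $K_X+B$ with scaling of $C$} is a sequence $X=X_1\bir X_2\bir\cdots$ obtained
as follows, where a subscript $i$ on a divisor denotes its birational transform on $X_i$. Let $\lambda_i$ be
the least $s\ge 0$ such that $K_{X_i}+B_i+sC_i$ is nef$/Z$. If $\lambda_i=0$ we stop. Otherwise we choose a ray
$R_i$ as in Lemma \ref{l-ray}. We stop if its contraction is of fibre type, and if not we let
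$X_i\bir X_{i+1}$ be its divisorial contraction or log flip.

Since $K_{X_i}+B_i+\lambda_iC_i$ is trivial on $R_i$, we see inductively that
$\lambda_0\ge\lambda_1\ge\cdots$ and that
\begin{enumerate}
\item[(i)] $K_{X_i}+B_i+sC_i$ is lc and nef$/Z$ for $s\in[\lambda_i,\lambda_{i-1}]$;
\item[(ii)] $K_{X_i}+B_i+\lambda_iC_i$ and $K_{X_{i+1}}+B_{i+1}+\lambda_iC_{i+1}$ have the same pullback to a
common resolution.
\end{enumerate}

The \emph{LMMP with scaling holds} in dimension $d$ if, for all such data of dimension $d$, the required
log flips exist and every such sequence is finite. \emph{Special termination with scaling holds} in
dimension $d$ if, whenever such a sequence consists of infinitely many log flips, the flipping locus is
disjoint from $\rddown{B_i}$ for $i\gg0$. Replacing $C$ by $\lambda_0C$ gives the normalisation of
\cite[Definition 3.2]{B10}.
\end{defn}

If $(X/Z,B)$ is log smooth, we can always take $\lambda_0=1$ and let $C$ be a general member of a
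sufficiently ample linear system.

The next lemma is the way special termination is used in \cite[Proposition 3.4]{B10} and \cite[\S5]{BCHM}.

\begin{lem}\label{l-run}
Suppose that in dimension $d$ pl flips exist and special termination with scaling holds. Let $(X/Z,B)$, $C$
and $\lambda_0$ be as in Definition \ref{d-scaling}, with $\dim X=d$, and assume that
$$
K_X+B\equiv cC+F/Z,\qquad c\ge 0,\quad F\ge 0,\quad \Supp F\subseteq\rddown{B}.
$$
Then the LMMP$/Z$ on $K_X+B$ with scaling of $C$ can be run, it ends with $\lambda_n=0$ for some $n$, and
every divisor that it contracts is a component of $F$.
\end{lem}

\begin{proof}
By (A), the displayed conditions persist on each $X_i$. As $K_{X_i}+B_i$ is negative on $R_i$ and $C_i$ is
positive on it, some component of $F_i$ is negative on $R_i$, and therefore contains all the curves in
$R_i$. So either this component is contracted, or the step is a pl flip whose flipping locus lies in
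$\rddown{B_i}$. The first case occurs only finitely often, and then so does the second, by special termination.
\end{proof}

The standard extraction lemma, \cite[Lemma 3.3]{B10}, follows at once.

\begin{lem}\label{l-extract}
Suppose that in dimension $d$ pl flips exist and special termination with scaling holds. Let $(Y/Z,\Delta)$
be lc of dimension $d$, and let $\mathcal D$ be a finite, possibly empty, set of prime divisors $D$ exceptional
over $Y$ with $a(D,Y,\Delta)\le 1$. Then there is a $\Q$-factorial dlt crepant model $(Y'/Z,\Delta')$ such that
all members of $\mathcal D$ are on $Y'$, and all other exceptional prime divisors of $Y'\to Y$ have coefficient
$1$ in $\Delta'$.
\end{lem}

\begin{proof}
Take a log resolution $f\colon W\to Y$ such that the members of $\mathcal D$ are on $W$. Put
$F=\sum a(E,Y,\Delta)E$, where $E$ runs over the $f$-exceptional prime divisors not in $\mathcal D$, and define
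$\Gamma$ by
$$
K_W+\Gamma=f^*(K_Y+\Delta)+F.
$$
Then $(W/Y,\Gamma)$ is a log smooth pair and each such $E$ has coefficient $1$ in $\Gamma$. Lemma \ref{l-run},
applied over $Y$ with $c=0$, gives $W\bir Y'/Y$ which contracts no member of $\mathcal D$ and makes the
birational transform of $F$ nef$/Y$. This transform is effective and exceptional over $Y$, so it is zero by (A).
\end{proof}

We come to the main point.

\begin{prop}\label{p-main}
Suppose that in dimension $d$ pl flips exist and special termination with scaling holds. Then every
effective lc pair $(X/Z,B)$ of dimension $d$ has a log minimal model.
\end{prop}

\begin{proof}
Fix $M\ge 0$ with $K_X+B\equiv M/Z$. Given $t\ge 0$, an lc pair $(Y/Z,\Delta)$ and a birational map
$X\bir Y/Z$, define the \emph{negative part} to be the $\R$-divisor
$$
N=\sum_{D\text{ on }X}\bigl(a(D,Y,\Delta)-a(D,X,B)+t\mu_DM\bigr)D
$$
on $X$. If $D$ is on both $X$ and $Y$, then $\mu_DN=\mu_D(B+tM)-\mu_D\Delta$. We call $(Y/Z,\Delta)$ a
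\emph{$t$-model} if
\begin{enumerate}
\item $K_Y+\Delta$ is nef$/Z$;
\item every prime divisor on $Y$ which is exceptional over $X$, or is a component of $N$, has coefficient
$1$ in $\Delta$;
\item $N\ge 0$.
\end{enumerate}

\medskip
\emph{Step 1.} We show that a $t$-model exists as soon as all nonzero coefficients of $tM$ are at least
$1$. Let $f\colon W\to X$ be a log resolution of $(X,\Supp(B+M))$. Let $\Gamma$ be the boundary on $W$ which has
coefficient $1$ along the $f$-exceptional divisors and the components of $M$, and agrees with $B$ along all
other prime divisors. Since $(X/Z,B)$ is lc,
$$
F:=K_W+\Gamma-f^*(K_X+B)+f^*M
$$
is effective. It is supported in $\rddown{\Gamma}$, and $K_W+\Gamma\equiv F/Z$. So Lemma \ref{l-run}, with $c=0$,
gives an LMMP from $(W/Z,\Gamma)$ to a pair $(Y/Z,\Delta)$ satisfying (1). A prime divisor $D$ on $Y$ with
$\mu_D\Delta<1$ is on $X$ and has $\mu_D\Delta=\mu_DB$ and $\mu_DM=0$. This gives (2). Finally (3) holds because,
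for $D$ on $X$,
$$
a(D,Y,\Delta)\ge a(D,W,\Gamma)\ge a(D,X,B)-t\mu_DM.
$$

\medskip
\emph{Step 2.} Among all $t\ge 0$ and all $t$-models $(Y/Z,\Delta)$, choose one for which the set $I$ of
components of $N$ has the fewest elements.

If $D$ is on $X$ and $D\notin I$, then $a(D,Y,\Delta)=1-\mu_D(B+tM)\le 1$. Apply Lemma \ref{l-extract} to the
finitely many such $D$ which are not on $Y$. Passing to the resulting crepant model does not change $N$, and it
preserves (1) and (2). So we may assume that $(Y/Z,\Delta)$ is $\Q$-factorial dlt and that every prime divisor
on $X$ which is not in $I$ is on $Y$.

\medskip
\emph{Step 3.} Let $S$ be the sum of the prime divisors on $Y$ which are exceptional over $X$ or belong to
$I$. Define divisors on $Y$ by
$$
G=\sum(\mu_DB)D,\qquad C=\sum(\mu_DM)D,
$$
where $D$ runs over the prime divisors on $X$ which are not in $I$. Then $\Delta=S+G+tC$ by (2). If
$p\colon W\to X$ and $q\colon W\to Y$ form a common resolution, comparison of coefficients gives
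$$
K_Y+S+G-C=q_*p^*(K_X+B-M)+\sum_{D\subseteq S}\bigl(a(D,X,B)+\mu_Dp^*M\bigr)D.
$$
The first term on the right is numerically trivial$/Z$ by (A), and the second is effective and supported in
$S$. So Lemma \ref{l-run} applies, with $c=1$ and $\lambda_0=t$. We get an LMMP$/Z$ on $K_Y+S+G$ with scaling of
$C$,
$$
Y=Y_1\bir\cdots\bir Y_n,\qquad t=\lambda_0\ge\lambda_1\ge\cdots\ge\lambda_n=0,
$$
in which only components of $S$ are contracted.

\medskip
\emph{Step 4.} For $s\in[\lambda_i,\lambda_{i-1}]$, let $N_s$ be the negative part defined by the number $s$ and
the pair $(Y_i/Z,S_i+G_i+sC_i)$. Its coefficients are affine in $s$ on each of these intervals, and the
definitions agree at common endpoints by Definition \ref{d-scaling}(ii). So $N_s$ is continuous in
$s\in[0,t]$, and $N_t=N$.

A prime divisor $D\notin I$ on $X$ is on every $Y_i$, and its coefficient in $S_i+G_i+sC_i$ is $\mu_D(B+sM)$.
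Hence every component of $N_s$ belongs to $I$. It follows that $(Y_i/Z,S_i+G_i+sC_i)$ satisfies (2). It is lc
and satisfies (1) by Definition \ref{d-scaling}(i). It is therefore an $s$-model whenever $N_s\ge 0$.

We claim that $\mu_DN_s>0$ for all $D\in I$ and all $s\in[0,t]$. This is true for $s=t$. If it fails somewhere,
take the largest $s$ at which it fails. By continuity, $N_s\ge 0$ and $\mu_DN_s=0$ for some $D\in I$. Then we have
an $s$-model whose negative part has fewer components than $N$, contrary to Step 2.

\medskip
\emph{Step 5.} For $s=0$ the claim says that
$$
a(D,Y_n,S_n+G_n)>a(D,X,B)\ge 0\qquad\text{for all } D\in I.
$$
No $D\in I$ is on $Y_n$, for it would be a component of $S_n$ and the left side would vanish. So $I$ is exactly
the set of prime divisors which are on $X$ but not on $Y_n$. Consequently $G_n$ is the birational transform of
$B$, and $S_n$ is the sum of the prime divisors on $Y_n$ exceptional over $X$. As $K_{Y_n}+S_n+G_n$ is
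$\Q$-factorial dlt and nef$/Z$, the displayed inequality shows that $(Y_n/Z,S_n+G_n)$ is a log minimal model of
$(X/Z,B)$.
\end{proof}

It remains to supply special termination, which is \cite[Lemma 3.6]{B10}. The argument is Shokurov's
\cite{S03}; see also Fujino \cite{F07}. In Step 2 we use the descending chain condition directly, as in
\cite[Lemma 4.1]{HH}, in place of a difficulty function.

\begin{lem}\label{l-special}
If the LMMP with scaling holds in dimension $d-1$, then special termination with scaling holds in
dimension $d$.
\end{lem}

\begin{proof}
The LMMP with scaling holds in all dimensions less than $d$. Indeed, passing from $X/Z$ to
$X\times\mathbb A^1/Z\times\mathbb A^1$ preserves $\Q$-factoriality and the lc, dlt and nef conditions, and it
identifies the extremal rays, contractions and log flips on the two sides. So by (F) we may use
Lemma \ref{l-extract} in these dimensions.

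\medskip
\emph{Step 1.} With the notation of Definition \ref{d-scaling}, let $X_i\bir X_{i+1}$ be an infinite sequence
of log flips with scaling in dimension $d$. Let $X_i\to T_i$ be the flipping contractions and $L_i\subset X_i$
the flipping loci. We are free to discard finitely many flips and renumber. By (C), the lc centres on $X_{i+1}$
are the birational transforms of those lc centres on $X_i$ which are not contained in $L_i$. As there are
finitely many lc centres, we may assume that no $L_i$ contains one.

Let $V_1$ be an lc centre of $(X_1/Z,B_1)$ and $V_i$ its birational transform on $X_i$. It suffices to show that
$L_i\cap V_i=\emptyset$ for $i\gg0$, which we do by induction on $\dim V_1$. This is clear if $V_1$ is a point.
So let $\dim V_1>0$. Write $K_{V_i}+\Theta_i=(K_{X_i}+B_i)|_{V_i}$ and $H_i=C_i|_{V_i}$ as in (D), and put
$a_i(D)=a(D,V_i,\Theta_i)$. By induction we may assume that $L_i$ is disjoint from $\rddown{\Theta_i}$ for all $i$.
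Then $V_i\bir V_{i+1}$ is an isomorphism near $\rddown{\Theta_i}$ and takes it onto $\rddown{\Theta_{i+1}}$.

Take a common log resolution of $X_i$ and $X_{i+1}$ which is an isomorphism over the generic point of $V_i$,
and restrict the divisor in (C) to the birational transform of $V_i$. We find that, for every prime divisor
$D$ over $V_i$,
\begin{equation}\label{e-monotone}
\begin{gathered}
a_i(D)\le a_{i+1}(D),\text{ with strict inequality if and only if}\\
\text{the centre of $D$ on $V_i$ is contained in $L_i$.}
\end{gathered}
\tag{$*$}
\end{equation}

\medskip
\emph{Step 2.} Suppose that $D$ is on $V_{i+1}$ and that $a_i(D)<a_{i+1}(D)$. Then $a_1(D)<1$. By
\eqref{e-monotone} the centre of $D$ on $V_i$ is disjoint from $\rddown{\Theta_i}$, so its centre on $V_1$ is not
contained in $\rddown{\Theta_1}$. By (E), $D$ belongs to a finite set independent of $i$. For a fixed $D$, the
coefficients $\mu_D\Theta_{i+1}=1-a_{i+1}(D)$ at the successive indices $i$ where this situation occurs are
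strictly decreasing, so by (D) there are only finitely many such indices. Thus we may assume that
$a_i(D)=a_{i+1}(D)$ for all $i$ and all prime divisors $D$ on $V_{i+1}$.

\medskip
\emph{Step 3.} By Lemma \ref{l-extract} there is a $\Q$-factorial dlt crepant model
$\pi_1\colon(U_1,\Psi_1)\to(V_1,\Theta_1)$. We construct an LMMP$/Z$ on $K_{U_1}+\Psi_1$ with scaling of
$\pi_1^*H_1$ which passes through crepant models $\pi_i\colon(U_i,\Psi_i)\to(V_i,\Theta_i)$ for all $i$, the
scaling divisor on $U_i$ being $\pi_i^*H_i$.

Suppose that $U_i$ has been reached, and run an LMMP$/T_i$ on $K_{U_i}+\Psi_i$. The divisor
$K_{U_i}+\Psi_i+\lambda_i\pi_i^*H_i$ is lc, nef$/Z$ and numerically trivial$/T_i$, and it remains so after each
step. An extremal ray$/T_i$ is also an extremal ray$/Z$. So these steps continue our LMMP$/Z$ with scaling, with
scaling number $\lambda_i$. In particular they exist and are finite in number. Since $U_i$ is birational to its
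image in $T_i$, we arrive at a pair $(U_{i+1},\Psi_{i+1})$ with $K_{U_{i+1}}+\Psi_{i+1}$ nef$/T_i$.

Let $P$, $P'$ and $Q$ be the pullbacks of $K_{V_i}+\Theta_i$, $K_{V_{i+1}}+\Theta_{i+1}$ and
$K_{U_{i+1}}+\Psi_{i+1}$ to a common resolution. Then $P-Q$ is effective and exceptional over $U_{i+1}$. By
\eqref{e-monotone} and Step 2, $P-P'$ is effective and exceptional over $V_{i+1}$. As $P'$ and $Q$ are nef$/T_i$,
applying (A) over $V_{i+1}$ gives $P'\ge Q$, and applying it over $U_{i+1}$ gives $Q\ge P'$. Thus $P'=Q$. Since
$K_{V_{i+1}}+\Theta_{i+1}$ is ample$/T_i$, every curve on the resolution which is contracted over $U_{i+1}$ is
contracted over $V_{i+1}$. Hence $U_{i+1}\bir V_{i+1}$ is a crepant morphism $\pi_{i+1}$. By
Definition \ref{d-scaling}(ii), applied to both programs, the scaling divisor on $U_{i+1}$ is
$\pi_{i+1}^*H_{i+1}$. This completes the construction.

If $L_i$ meets $V_i$, then $P\ne P'=Q$ by \eqref{e-monotone}, so $U_i\bir U_{i+1}$ contains at least one step. As
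the whole LMMP is finite, this happens for only finitely many $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-scaling}]
In dimension $d$, pl flips exist by (F) and special termination with scaling holds by Lemma \ref{l-special}.
Now apply Proposition \ref{p-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lmmp}]
An LMMP with scaling is in particular an LMMP, so the hypothesis of Theorem \ref{t-scaling} is satisfied.
\end{proof}

\begin{rem}
One may require in Definition \ref{d-scaling} that $(X/Z,B+\lambda_0C)$ be dlt and not merely lc. Termination
of these programs in dimension $d-1$ is still enough for Lemma \ref{l-special}, and hence for
Theorem \ref{t-scaling}. Indeed, Lemma \ref{l-extract} uses only such programs, and Step 3 of
Lemma \ref{l-special} can be adjusted as follows.

After discarding finitely many flips, either all the $\lambda_i$ are equal or $\lambda_0>\lambda_1$. Obtain $U_1$ by
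applying Lemma \ref{l-extract} to $(V_1/Z,\Theta_1+\lambda_1H_1)$ with $\mathcal D=\emptyset$. In the first case let
$\nu$ be slightly less than $\lambda_1$. In the second case let $\nu=0$; here no exceptional divisor of $\pi_1$
occurs in $\pi_1^*H_1$, because $(V_1/Z,\Theta_1+\lambda_0H_1)$ is lc. In both cases the crepant pullback of
$\Theta_1+\nu H_1$ to $U_1$ is effective, and $\nu<\lambda_i$ for all $i$. Step 3 then applies with
$\Theta_i+\nu H_i$ and $\lambda_i-\nu$ in place of $\Theta_i$ and $\lambda_i$, since this change only multiplies
$P-P'$, and the numerical classes of $P$ and $P'$ over $T_i$, by $1-\nu/\lambda_i>0$. The LMMP so constructed
starts from a dlt pair.
\end{rem}

\end{document}
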